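\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\pr}{\noindent{\bf Proof.}\ }
\newcommand{\ebox}{\hfill $\Box$\medskip}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ovl}{\overline}

\begin{document}

\title{An elementary count of orientably-regular maps \\ on twisted linear fractional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Erskine, Hri\v{n}\'akov\'a and \v{S}ir\'a\v{n} for the number of orientably-regular maps with automorphism group $M(q^2)$. The proof consists of two counting arguments on the projective line. It needs neither the conjugacy classes of twisted elements nor Dickson's list of subgroups of $\PSL(2,q^2)$.

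\vskip 3mm

\noindent {\em Keywords:} Orientably-regular map; Sharply $3$-transitive group; Generating pair.
\end{abstract}

%------------------------------------------------
\section{Introduction}

A map $\cal M$ on a compact oriented surface is {\em orientably-regular} if its group $\Aut^+({\cal M})$ of orientation-preserving automorphisms acts regularly on arcs. Counting such maps is a problem about generators. By the theory of Jones and Singerman \cite{JoSi}, the isomorphism classes of orientably-regular maps with $\Aut^+({\cal M})\cong G$ correspond bijectively to the $\Aut(G)$-orbits of generating pairs $(x,y)$ of $G$ with $(xy)^2=1$. We replace $y$ by $z=xy$, the half-turn about an edge. For non-cyclic $G$ the objects to be counted are then the orbits of generating pairs $(x,z)$ in which $z$ is an involution.
\smallskip

For $\PSL(2,q)$ and $\PGL(2,q)$ these maps are well understood \cite{Sah,CPS}. The finite sharply $3$-transitive groups other than $\PGL(2,q)$ are the twisted linear fractional groups $M(q^2)$ with $q$ odd \cite{Zas}, and their maps were enumerated by Erskine, Hri\v{n}\'akov\'a and \v{S}ir\'a\v{n} \cite{EHS}. Their proof puts one of $x,y$ into a normal form. This requires the conjugacy classes and stabilisers of twisted elements, and leads to four separate orbit counts and a study of how Galois automorphisms fuse the orbits. To identify the subgroup $\langle x,y\rangle$ they use, among other things, Dickson's classification \cite{Dic}, the maximal subgroups of $M(q^2)$ \cite{Giu} and a computer census of maps. Pavl\'ikov\'a and \v{S}ir\'a\v{n} \cite{PS} later built on the same conjugacy results to compute the character table of $M(q^2)$.
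\smallskip

We fix the involution $z$ instead. There is just one class of involutions, so we may take $z(t)=-t$, and the unwanted choices of $x$ are then described by the points $x(0)$ and $x(\infty)$ and one equation. We also count pairs rather than orbits, so that no stabilisers of elements and no fusion have to be considered. The subgroups that can arise are identified directly, by counting fixed points.
\smallskip

Two of the ideas used are borrowed. Sorting pairs by the subgroup they generate and then inverting is the method of Hall \cite{Hal}; see \cite{DJ} for its use on maps. Its present form, an inversion over subfields of odd index, comes from \cite{EHS}. The fixed-point count is Klein's, adapted to characteristic $p$ as in proofs of Dickson's theorem \cite{Dic,VM,Fab}. The presence of a twisted element removes most of the cases that occur in those proofs.
\smallskip

Section \ref{sec:group} collects the basic facts about $M(q^2)$, and section \ref{sec:sub} treats its subgroups. Pairs are counted in section \ref{sec:pairs}, and in section \ref{sec:enum} we deduce the main result of \cite{EHS}:
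\bigskip

\noindent {\bf Theorem} {\sl Let $p$ be an odd prime and $q=p^f$, and write $f=2^{\alpha}o$ with $o$ odd. Put $h(e)=(p^{2e}-1)(p^{2e}-2)/8$ and let $\mu$ be the M\"obius function. Then there are exactly
\[ \frac{1}{f}\sum_{d\mid o}\mu(o/d)\,h(2^{\alpha}d) \]
isomorphism classes of orientably-regular maps $\cal M$ with $\Aut^+({\cal M})\cong M(q^2)$.}

%------------------------------------------------
\section{The group $M(q^2)$}\label{sec:group}

Throughout, $Q=q^2$, $F=\GF(Q)$ and $\Omega=F\cup\{\infty\}$. Squares and non-squares are non-zero and are taken in $F$. Every non-zero element of $\GF(q)$, in particular $-1$, is a square. The group $G=M(q^2)$ consists of the following permutations of $\Omega$, with $a,b,c,d\in F$:
\[ t\mapsto \frac{at+b}{ct+d}\quad (ad-bc \mbox{ a square}),\qquad
   t\mapsto \frac{at^q+b}{ct^q+d}\quad (ad-bc \mbox{ a non-square}). \]
Those of the first kind form the subgroup $G_0=\PSL(2,F)$ of index $2$. As in \cite{EHS}, those of the second kind are called {\em twisted}. Note that $G$ normalises $\PGL(2,F)$. Since $\PGL(2,F)$ is sharply $3$-transitive and $t\mapsto t^q$ fixes $0,1,\infty$, the group $G$ is sharply $3$-transitive as well, of order $Q(Q^2-1)$.

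\begin{lem}\label{inv}
No involution of $G$ is twisted. Each involution of $G$ fixes exactly two points of $\Omega$, and any two points are fixed by exactly one involution. Thus $G$ has $Q(Q+1)/2$ involutions, all conjugate to $t\mapsto -t$.
\end{lem}

\pr Up to conjugacy an involution swaps $0$ and $\infty$. It is then $t\mapsto a/t$ with $a$ a square, or $t\mapsto a/t^q$ with $a$ a non-square. The second map has square $t\mapsto a^{1-q}t$, which is not the identity because $a\notin\GF(q)$. The first map fixes precisely the two square roots of $a$. Finally, $t\mapsto -t$ is the only involution of $G_0$ fixing $0$ and $\infty$, and $G$ is $2$-transitive. \ebox

The next fact is standard (cf.\ \cite{EHS}), and we include a direct proof.

\begin{lem}\label{aut}
The group $\Aut(G)$ has order $2f|G|$.
\end{lem}

\pr The translations $t\mapsto t+b$ form a Sylow $p$-subgroup of $G$, which fixes only $\infty$ and is normal in the stabiliser $G_\infty$. So the Sylow $p$-subgroups correspond bijectively to the points of $\Omega$, and each automorphism of $G$ is conjugation by a unique permutation $\pi$ of $\Omega$. By sharp $3$-transitivity it suffices to show that exactly $2f$ permutations normalise $G$ and fix $0,1,\infty$.

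Such a $\pi$ normalises the group of translations, whence $\pi(b+t)=\pi(b)+\pi(t)$. It normalises $G_0$, which is generated by the elements of order $p$, and hence also the group of maps $t\mapsto at$ with $a$ a square. Therefore $\pi(at)=\pi(a)\pi(t)$ for all squares $a$. The squares generate $F$ additively, so $\pi$ is an automorphism of $F$. Conversely, all $2f$ automorphisms of $F$ normalise $G$. \ebox

%------------------------------------------------
\section{Subgroups containing twisted elements}\label{sec:sub}

Let $D$ be the set of positive divisors $e$ of $f$ for which $f/e$ is odd. For $e\in D$ the field $E=\GF(p^{2e})$ has odd index in $F$. Hence $t^q=t^{p^e}$ on $E$, and an element of $E$ is a square in $E$ exactly when it is one in $F$. The elements of $G$ with coefficients in $E$ therefore form a subgroup $M_e\cong M(p^{2e})$. Being $3$-transitive on $\Omega_e=E\cup\{\infty\}$, it is the full setwise stabiliser of $\Omega_e$ in $G$. Each element of order $p$ in $M_e$ has a single fixed point, and these points make up $\Omega_e$. The normaliser of $M_e$ thus preserves $\Omega_e$, so $M_e$ has exactly $|G|/|M_e|$ conjugates in $G$.
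\smallskip

Call a subgroup of $G$ {\em elementary} if it fixes a point of $\Omega$ or centralises an involution of $\PGL(2,F)$. The group $M_e$ is not elementary: it fixes no point, and an element of $\PGL(2,F)$ centralising it fixes $\Omega_e$ pointwise and so is trivial. We will show that, up to conjugacy, these are the only non-elementary subgroups containing a twisted element.
\smallskip

Let $\ovl{F}$ be an algebraic closure of $F$ and let $\ovl{\Omega}=\ovl{F}\cup\{\infty\}$. An element of order $p$ in $\PGL(2,F)$ has one fixed point in $\ovl{\Omega}$, and this point lies in $\Omega$. Every other non-identity element has two fixed points in $\ovl{\Omega}$. Let $K\le\PGL(2,F)$ have order $n$. The stabiliser in $K$ of a point of $\ovl{\Omega}$ is conjugate to a group of maps $t\mapsto at+b$, so its elements of order $p$, together with the identity, form a $p$-subgroup (the translations). For a $K$-orbit in $\ovl{\Omega}$, write $d$ for its length, $s=n/d$ for the order of a point stabiliser, and $u$ for the order of this $p$-subgroup.

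\begin{lem}\label{klein}
With the sum taken over the orbits of $K$ on $\ovl{\Omega}$,
\begin{equation}\label{eq:klein} 2n-2=\sum\,\bigl(n+d(u-2)\bigr)\ . \end{equation}
A regular orbit contributes $0$, any other orbit contributes at least $n/2$, and an orbit with $u>1$ contributes more than $n$.
\end{lem}

\pr Count the fixed points of the non-identity elements of $K$, those of elements of order $p$ being counted twice. Each element contributes $2$, and each orbit contributes $d(s-1)+d(u-1)=n+d(u-2)$. This equals $n-d$ if $u=1$, and otherwise $u\ge 3$. \ebox

As $\ovl{\Omega}$ is infinite, there are infinitely many regular orbits, and we may include some of them in (\ref{eq:klein}) when convenient.

\begin{prop}\label{sub}
A non-elementary subgroup $H$ of $G$ containing a twisted element is conjugate in $G$ to $M_e$ for some $e\in D$.
\end{prop}

\pr Let $K=H\cap G_0$ and $n=|K|$. Then $|H|=2n$, and $n>1$ by Lemma \ref{inv}.
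\smallskip

1. {\em The prime $p$ divides $n$.} Suppose not. By Lemma \ref{klein} at most three orbits are non-regular, so we may write (\ref{eq:klein}) with exactly three terms. If the stabiliser orders are $s_1\le s_2\le s_3$, it reads
\[ \frac{1}{s_1}+\frac{1}{s_2}+\frac{1}{s_3}=1+\frac{2}{n}\ . \]
The solutions are $(1,n,n)$, $(2,2,n/2)$, and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ with $n=12,24,60$.

In the first two cases $K$ preserves a pair of points, both fixed by some non-identity element of $K$, with matrix $B$ say. Then $K$ centralises the unique involution fixing these two points. This involution has matrix $2B-{\rm tr}(B)I$ and so lies in $\PGL(2,F)$. The centraliser of $K$ in $\PGL(2,F)$ therefore has even order, and hence an odd number of involutions. The group $H/K$ of order $2$ permutes them and must fix one, so $H$ is elementary, a contradiction.

In the other cases some point stabiliser $P$ has order $3$ and is a Sylow subgroup of $K$. By the Frattini argument a twisted element $x\in H$ normalises $P$, and then $x^2\in K$ centralises $P$. An element of $K$ swapping the two fixed points of $P$ would invert $P$, so $x^2$ fixes them both and lies in $P$. But then $x^3$ is a twisted involution, contrary to Lemma \ref{inv}.
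\smallskip

2. {\em The order of $H$.} Let $\Delta\subseteq\Omega$ be the set of fixed points of the elements of order $p$ in $K$; it is non-empty and $H$-invariant. By Lemma \ref{klein} it is a single $K$-orbit, with parameters $d,s,u$ say, and at most one other orbit is non-regular. Since $H$ fixes no point, $d>1$. The $p$-subgroup of order $u$ fixing a point of $\Delta$ acts freely on the other points, so $d\ge u+1\ge 4$. After conjugation we may assume that $0,1,\infty\in\Delta$. The translations in $H$ then form a group $U=\{t\mapsto t+\beta:\ \beta\in E\}$, where $E$ is an additive subgroup of $F$ of order $u$.

The stabiliser $H_\infty$ has order $2n/d=2s$. Its elements are maps $t\mapsto at+b$ with $a$ a square and $t\mapsto at^q+b$ with $a$ a non-square. By conjugation on $U$ they act on $E$ as $\beta\mapsto a\beta$ and $\beta\mapsto a\beta^q$, respectively. The latter map fixes no $\beta\ne 0$, because $\beta^{1-q}$ is a square. Hence $H_\infty/U$ acts freely on $E\setminus\{0\}$, and $2s\le u(u-1)$.

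Now write (\ref{eq:klein}) with two terms, one for $\Delta$ and one for an orbit of length $d'$, possibly regular. It becomes $d'=d(u-2)+2$. Multiplying by $s$ gives $2s=d's-n(u-2)$, and as $d'$ divides $n$, it divides $2s$. Altogether,
\[ u(u-1)=(u+1)(u-2)+2\ \le\ d'\ \le\ 2s\ \le\ u(u-1)\ . \]
Equality holds throughout, so $d=u+1$, $2s=u(u-1)$ and $|H|=u(u^2-1)$.
\smallskip

3. {\em The subfield.} The $U$-orbit of $0$ is $E$, so $\Delta=E\cup\{\infty\}$ and $1\in E$. The coefficients $a$ of the maps $t\mapsto at+b$ in $K_\infty$ form a multiplicative group of order $s/u=(u-1)/2$ preserving $E$. Its additive span is a subfield of $F$ that lies in $E$ and has more than $u/2$ elements, so it equals $E$. A twisted element $t\mapsto at^q+b$ of $H_\infty$ sends $0$ and $1$ into $E$, so $E$ contains the non-square $a$. Hence $[F:E]$ is odd, that is, $E=\GF(p^{2e})$ with $e\in D$. Thus $H$ preserves $\Omega_e$ and has the same order as $M_e$, and so $H=M_e$. \ebox

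%------------------------------------------------
\section{Non-elementary pairs}\label{sec:pairs}

A {\em non-elementary pair} is a pair $(x,z)$ of elements of $G$ such that $x$ is twisted, $z$ is an involution and $\langle x,z\rangle$ is not elementary.

\begin{prop}\label{count}
The number of non-elementary pairs in $G$ is $2h(f)|G|$.
\end{prop}

\pr By Lemma \ref{inv} it is enough to count the choices of $x$ for $z(t)=-t$. The fixed points of $z$ are $0$ and $\infty$, and an element of $G$ commutes with $z$ exactly when it preserves $\{0,\infty\}$. The involutions of $\PGL(2,F)$ commuting with $z$ are $z$ itself and the maps $w_\lambda(t)=\lambda/t$ with $\lambda\in F^*$. Therefore $\langle x,z\rangle$ is elementary if and only if
\begin{itemize}
\item[(i)] $x$ fixes $0$, fixes $\infty$, or swaps $0$ and $\infty$; or
\item[(ii)] $x$ commutes with some $w_\lambda$.
\end{itemize}
Condition (i) accounts for $2Q$ of the $Q(Q+1)$ possible values of $(x(0),x(\infty))$. Each value is attained by $(Q-1)/2$ twisted elements, since half of the $Q-1$ elements of $G$ fixing $0$ and $\infty$ are twisted. So $Q(Q-1)^2/2$ twisted elements fail (i). We count those among them that satisfy (ii).
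\smallskip

If $x$ commutes with $w_\lambda$, then $x(0)=\lambda/x(\infty)$. In this situation (i) fails precisely when $x(0)$ and $x(\infty)$ both lie in $F^*$. The twisted elements with $x(0),x(\infty)\in F^*$ can be written uniquely as
\[ x(t)=a\,\frac{t^q+bc}{t^q+b}\ ,\qquad a,b,c\in F^*,\quad ab(1-c)\ \mbox{a non-square}, \]
and the only candidate for $\lambda$ is $x(0)x(\infty)=a^2c$. For this $\lambda$ we have
\[ x(\lambda/t)=a\,\frac{ct^q+\lambda^q/b}{t^q+\lambda^q/b}
\qquad\mbox{and}\qquad
\lambda/x(t)=a\,\frac{ct^q+bc}{t^q+bc}\ . \]
Thus (ii) holds if and only if $\lambda^q/b=bc$, that is,
\begin{equation}\label{eq:b} b=\pm\, a^qc^{(q-1)/2}\ . \end{equation}
For such $b$ we have $ab(1-c)=\pm a^{q+1}c^{(q-1)/2}(1-c)$, where $\pm a^{q+1}\in\GF(q)$ is a square. The non-square condition therefore says that $1-c$ is a non-square if $q\equiv 1$ mod $4$, and that $c^{-1}-1$ is a non-square if $q\equiv 3$ mod $4$. Either way, each of the $(Q-1)/2$ non-squares arises from exactly one $c\in F^*$. With $Q-1$ choices of $a$ and two signs in (\ref{eq:b}), this gives $(Q-1)^2$ elements.
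\smallskip

There remain $Q(Q-1)^2/2-(Q-1)^2=(Q-1)^2(Q-2)/2$ choices of $x$. Multiplying by the number $Q(Q+1)/2$ of involutions, we obtain $|G|(Q-1)(Q-2)/4=2h(f)|G|$. \ebox

%------------------------------------------------
\section{Enumeration of the maps}\label{sec:enum}

Keep $p$ fixed, and let $m(e)$ be the number of isomorphism classes of orientably-regular maps $\cal M$ with $\Aut^+({\cal M})\cong M(p^{2e})$. We can now prove the theorem stated in the Introduction.

\begin{thm}\label{main}
If $f=2^{\alpha}o$ with $o$ odd, then
\[ m(f)=\frac{1}{f}\sum_{d\mid o}\mu(o/d)\,h(2^{\alpha}d)\ . \]
\end{thm}

\pr Let $e\in D$. The group $\Aut(M_e)$ acts freely on the generating pairs $(x,z)$ of $M_e$ in which $z$ is an involution, and it has $m(e)$ orbits on them. By Lemma \ref{aut} there are $2e|M_e|\,m(e)$ such pairs. Since $z\in G_0$, the element $x$ must be twisted, so all these pairs are non-elementary. Conversely, by Proposition \ref{sub}, every non-elementary pair generates one of the $|G|/|M_e|$ conjugates of $M_e$, for a unique $e\in D$. Proposition \ref{count} now gives
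\[ 2h(f)|G|=\sum_{e\in D}\frac{|G|}{|M_e|}\cdot 2e|M_e|\,m(e)\ . \]
As $D=\{2^{\alpha}d:\ d\mid o\}$, this is the identity
\[ h(2^{\alpha}o)=\sum_{d\mid o}2^{\alpha}d\cdot m(2^{\alpha}d)\ . \]
It holds for every odd $o$, and M\"obius inversion completes the proof. \ebox

%------------------------------------------------
\section{Remarks}\label{sec:rem}

When $f$ is a power of $2$, and in particular when $q$ is prime, $D=\{f\}$ and the proof gives an explicit test for generation: a twisted element $x$ generates $G$ together with $t\mapsto -t$ if and only if it satisfies neither (i) nor (ii). For $q=3$ these conditions exclude $72+64$ of the $360$ twisted elements. The centraliser of $z$ in $\Aut(G)$ has order $32$, so the remaining $224$ elements give $7$ maps.
\smallskip

Proposition \ref{sub} is not new in substance. It is close to the subgroup results of \cite{EHS} and can also be derived from \cite{Dic} or \cite{Giu}. Equation (\ref{eq:klein}) is the Riemann--Hurwitz formula for the quotient of the projective line by $K$, the tool used in \cite{VM}. What shortens the argument here is that a twisted element normalises $K$. This rules out the three Platonic cases together, and it supplies the factor $2$ in the bound $2s\le u(u-1)$, which forces equality in step 2.
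\smallskip

The paper \cite{EHS} also contains a separate count of the reflexible maps on $M(q^2)$, which we have not reproved.

\end{document}
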